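\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\def\G{\Gamma}

\title{Distance-regular Cayley graphs and generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E30, 51E12}
\keywords{Cayley graph; Distance-regular graph; Generalized polygon}

\begin{abstract}
A generalized quadrangle or hexagon of order $(s,s)$ gives rise to distance-regular graphs of three kinds: the incidence graph, its halved graphs, and its line graph. Van Dam and Jazaeri found that those of small valency are not Cayley graphs. We prove this for every $s\geq 2$. More generally, we show that every point-transitive group of automorphisms of such a polygon has a nonidentity element that fixes a flag. In particular, Feng's theorem that quadrangles of even order have no point-regular group extends to odd order and to hexagons. As a consequence, the even cycles are the only distance-regular Cayley graphs with least eigenvalue $-2$ and diameter at least $4$.
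\end{abstract}

\maketitle

\section{Introduction}

It is not known in general which distance-regular graphs are Cayley graphs \cite[Problem 71]{DKT}. Van Dam and Jazaeri \cite{DJ} answered this question for valency at most $4$, for the known intersection arrays with valency $5$, and for girth $3$ and valency $6$ or $7$. Twelve of the arrays in their tables belong to the six infinite families of Table \ref{table}, which come from generalized quadrangles and hexagons. They excluded these by a range of arguments, several of which depend on the particular order or on a computer.

Here we remove the bound on the valency from this part of their classification. We prove in Theorem \ref{main} that for $s\geq2$, none of the six families contains a Cayley graph. The polygon is not assumed to be classical, and $s$ need not be a prime power. All six cases follow from one statement: no group of automorphisms of a generalized quadrangle or hexagon of order $(s,s)$ is both transitive on points and semiregular on flags (Theorems \ref{GH} and \ref{GQ}).

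Point-regular groups of quadrangles of order $(s,s)$ were first studied by Ghinelli \cite{Gh}, who conjectured that there are none for even $s$; see also Yoshiara \cite{Y} and Ott \cite{Ott}. Feng \cite{Feng} proved the conjecture. Swartz \cite{Sw} had shown that a group that is regular on both points and lines requires $s$ to be even, so the first row of Table \ref{table} is known. For odd $s$ with $3\nmid s+1$, Swartz showed that a point-regular group has no nonabelian minimal normal subgroup. The classical polygons were treated by Bamberg and Giudici \cite{BG}. To our knowledge, the last five rows were open in general. The two families of line graphs were left as an open problem by Abdollahi, Van Dam, and Jazaeri \cite{ADJ}.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{l l l}
\hline
Graph & Intersection array & Excluded earlier\\
\hline
$IG(GQ(s,s))$ & $\{s+1,s,s,s;1,1,1,s+1\}$ & all $s$ \cite{Sw,Feng}\\
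$GQ(s,s)$ & $\{s^2+s,s^2;1,s+1\}$ & $s$ even \cite{Feng}\\
L$(IG(GQ(s,s)))$ & $\{2s,s,s,s;1,1,1,2\}$ & $s=2,3$ \cite{ADJ,DJ}\\
$IG(GH(s,s))$ & $\{s+1,s,s,s,s,s;1,1,1,1,1,s+1\}$ & $6\nmid s$ or $5\mid s+1$ \cite{DJ}\\
$GH(s,s)$ & $\{s^2+s,s^2,s^2;1,1,s+1\}$ & $s=2$ \cite{DJ}\\
L$(IG(GH(s,s)))$ & $\{2s,s,s,s,s,s;1,1,1,1,1,2\}$ & $s=2,3$ \cite{DJ}\\
\hline
\end{tabular}
\caption{Incidence graphs, point graphs, and line graphs}\label{table}
\end{center}
\end{table}

In Section \ref{sec:pre}, we refine the trace method of Benson \cite{Benson}, which is also used in \cite{DJ,TTvM,Y}, by means of a standard fact on projective modules. For suitable automorphisms, this gives the exact value of the trace instead of a congruence. Related modular arguments for strongly regular graphs are due to Nelson and Swartz \cite{NS} and Ishida \cite{Ish}. We deal with hexagons in Section \ref{sec:GH} and with quadrangles in Section \ref{sec:GQ}. Both sections use the Feit--Thompson theorem that groups of odd order are solvable. The classification of finite simple groups is needed only for quadrangles with $s$ odd. In Section \ref{sec:graphs}, we return to graphs. In the final section, we determine the distance-regular Cayley graphs with least eigenvalue $-2$, diameter at least $3$, and valency less than $4\times10^{11}$.

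\section{Preliminaries}\label{sec:pre}

All graphs and groups are finite. We refer to \cite{BCN} for distance-regular graphs, and recall that being a Cayley graph is equivalent to having a group of automorphisms that is regular on the vertices. The identity of a group is denoted by $e$. For a set $\pi$ of primes, $n_\pi$ is the largest divisor of $n$ with all its prime factors in $\pi$, and $n_{\pi'}=n/n_\pi$.

\subsection{Generalized polygons}

A generalized $n$-gon of order $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines through each point, whose incidence graph has diameter $n$ and girth $2n$. We consider quadrangles ($n=4$) and hexagons ($n=6$) with $s,t\geq2$. A flag is an incident point-line pair. Automorphisms of a polygon are understood to map points to points. If an automorphism fixes a point and a line, then it fixes the unique shortest path between them, and hence a flag.

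Let $v$ be the number of points. For $s=t$, this is also the number of lines, and it equals $(s+1)(s^2+1)$ for a quadrangle and $(s+1)(s^2+s+1)(s^2-s+1)$ for a hexagon.

Let $M=A+(t+1)I$, where $A$ is the adjacency matrix of the point graph. Thus $M_{xy}$ is the number of lines through $x$ and $y$. By \cite[\S6.5]{BCN}, the distinct eigenvalues of $M$ are
\begin{itemize}
\item $(s+1)^2$, $2s$, and $0$, for a quadrangle of order $(s,s)$,
\item $(s+1)(t+1)$, $s+t\pm\sqrt{st}$, and $0$, for a hexagon of order $(s,t)$.
\end{itemize}
In the latter case, $st$ is a square. The eigenspace of the largest eigenvalue consists of the constant vectors.

For an automorphism $g$, let $Q_g$ be its permutation matrix on the points, and let $\chi_\theta(g)$ be its trace on the $\theta$-eigenspace of $M$. This trace is rational and an algebraic integer, so it is an integer. Let $\alpha(g)$ be the number of flags $(x,\ell)$ such that $x^g$ is on $\ell$. Then
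\begin{equation}\label{trace}
\alpha(g)=\tr Q_gM=\sum_\theta\theta\chi_\theta(g).
\end{equation}
For $s=t$, this gives Benson's congruence $\alpha(g)\equiv1\pmod s$.

\subsection{Groups that are semiregular on flags}

Let $G$ be a group of automorphisms of a quadrangle or hexagon of order $(s,s)$, and suppose that $G$ is semiregular on flags, i.e., only $e$ fixes a flag. The stabilizer of a point is then semiregular on the lines through that point, so its order divides $s+1$.

The first two parts of the next lemma adapt a familiar count for point-regular groups (cf.~\cite{Y}). The third uses an argument from the proof in \cite{DJ} for the line graph of $IG(GQ(3,3))$.

\begin{lem}\label{count}
Let $G$ be semiregular on flags, and let $N$ be a normal subgroup.
\begin{enumerate}
\item[(i)] $|C_G(g)|$ divides $\alpha(g)$, for every $g\in G$.
\item[(ii)] $|G|$ divides $\sum_{g\in N\setminus\{e\}}\alpha(g)$.
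\item[(iii)] If $G$ is transitive on points and $N$ is abelian, then $|N|$ divides $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $C_G(g)$ acts semiregularly on the flags counted by $\alpha(g)$. Likewise, $G$ acts semiregularly on the triples $(x,\ell,g)$ with $g\in N\setminus\{e\}$ and both $x$ and $x^g$ on $\ell$. This shows (i) and (ii).

For (iii), it suffices to show that $N$ is semiregular on points or on lines. Suppose that neither holds. Let $b\in N\setminus\{e\}$ fix a line $\ell$, and let $x$ be on $\ell$, so that $x^b\neq x$. By transitivity, some $a\in N\setminus\{e\}$ fixes $x$. As $a$ commutes with $b$, it also fixes $x^b$. But then it fixes the flag $(x,\ell)$.
\end{proof}

\subsection{Eigenvalues modulo a prime}

The character of a projective module in residue characteristic $p$ vanishes on elements of order divisible by $p$. We need the following instance of this well-known fact, and include a proof.

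\begin{lem}\label{vanish}
Let $g$ be an automorphism of order divisible by a prime $p$, and suppose that the Sylow $p$-subgroup of $\seq{g}$ is semiregular on points. Then for every integer $c$, the sum of $\chi_\theta(g)$ over the eigenvalues $\theta\equiv c\pmod p$ is zero.
\end{lem}

\begin{proof}
Let $E$ be the projection onto the sum of these eigenspaces. The polynomials $\prod_{\theta\equiv c}(X-\theta)$ and $\prod_{\theta\not\equiv c}(X-\theta)$ have resultant prime to $p$. Hence $E$ is a polynomial in $M$ whose rational coefficients have denominators prime to $p$.

Write $g=g_1g_2$, where $g_1\neq e$ has $p$-power order, $g_2$ has order $n$ prime to $p$, and both are in $\seq{g}$. Let $R$ be the ring of $p$-adic integers with the $n$-th roots of unity adjoined. For each such root $\zeta$, the matrix $E_\zeta=\frac1nE\sum_{i=0}^{n-1}\zeta^{-i}Q_{g_2}^i$ is an idempotent over $R$ that commutes with $Q_{g_1}$. Its image is a direct summand of $R^v$, which is a free module over the local ring $R\seq{g_1}$. So this image is free too, and $\tr Q_{g_1}E_\zeta=0$. Therefore $\tr Q_gE=\sum_\zeta\zeta\tr Q_{g_1}E_\zeta=0$.
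\end{proof}

\begin{lem}\label{exact}
Let $G$ be semiregular on the flags of a quadrangle or hexagon of order $(s,s)$. Put $c=s^2+1$ for a quadrangle, and let $c$ be one of $s^2\pm s+1$ for a hexagon. If the order of $g\in G$ is divisible by a prime divisor $p\geq5$ of $c$, then $\alpha(g)=c$. In particular, $|C_G(g)|$ divides $c$.
\end{lem}

\begin{proof}
Because $p$ does not divide $s+1$, the $p$-subgroups of $G$ are semiregular on points. Because $p$ does not divide $6s$, the eigenvalues other than $(s+1)^2$, which are $2s,0$ or $3s,s,0$, are distinct modulo $p$. One of them is $\theta=(s+1)^2-c$, and this is congruent to $(s+1)^2$. By Lemma \ref{vanish}, $\chi_\theta(g)=-1$, and the traces for the others vanish. Now apply \eqref{trace} and Lemma \ref{count}(i).
\end{proof}

\section{Generalized hexagons}\label{sec:GH}

We begin with involutions. Here the two parameters may differ.

\begin{prop}\label{involution}
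In a generalized hexagon of order $(s,t)$ with $s,t\geq2$ and $s$ odd, every involutory automorphism fixes a point. If $s=t$, then it fixes a flag.
\end{prop}

\begin{proof}
Suppose that the involution $\tau$ fixes no point. We compute the trace of $Q_\tau(M^2-2(s+t)M)$ in two ways.

If $x$ and $x^\tau$ are collinear, then $M_{x,x^\tau}=1$ and $(M^2)_{x,x^\tau}=s+2t+1$. Otherwise both entries are zero, because a common neighbor of $x$ and $x^\tau$ would be unique, and hence fixed. So the trace equals $(1-s)\alpha(\tau)\leq0$.

On the other hand, $\sqrt{st}\equiv t\pmod2$. So the eigenvalues $\theta_\pm=s+t\pm\sqrt{st}$ are odd, whereas the other two are even. Lemma \ref{vanish} gives $\chi_{\theta_+}(\tau)+\chi_{\theta_-}(\tau)=0$. The polynomial $X^2-2(s+t)X$ takes the same value at $\theta_+$ and $\theta_-$, and vanishes at $0$. So the trace equals its value at $(s+1)(t+1)$, which is $(s^2-1)(t^2-1)>0$. This is a contradiction.

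If $s=t$, then by duality $\tau$ also fixes a line, and hence a flag.
\end{proof}

\begin{thm}\label{GH}
Let $s\geq2$. No group of automorphisms of a generalized hexagon of order $(s,s)$ is transitive on points and semiregular on flags.
\end{thm}

\begin{proof}
Suppose that $G$ is such a group. If $s$ is odd, then $v$ is even, so $G$ contains an involution, contrary to Proposition \ref{involution}. Thus $s$ is even. Now $|G|$ divides the odd number $(s+1)v$, so $G$ is solvable and has an abelian normal $p$-subgroup $N\neq\{e\}$ for some prime $p$. By Lemma \ref{count}(iii), $|N|$ divides $v=(s+1)c_+c_-$, where $c_\pm=s^2\pm s+1$. The three factors are pairwise coprime, except that $\gcd(s+1,c_-)=3$ if $s\equiv2\pmod3$. Neither $c_+$ nor $c_-$ is divisible by $9$.

First suppose that $p\geq5$ and that $p$ divides $c\in\{c_+,c_-\}$. Then $|N|\leq c$. By Lemmas \ref{count}(ii) and \ref{exact}, $v$ divides $(|N|-1)c$. Hence $|N|>v/c\geq s^3+1>c$, which is impossible.

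It follows that $|N|$ divides $3(s+1)$. Take $c=c_-$ if $s\equiv1\pmod3$, and $c=c_+$ otherwise. Then $c$ is prime to $6(s+1)$. By Lemma \ref{exact}, for every prime $r$ dividing $c$, a Sylow $r$-subgroup of $G$ acts semiregularly on $N\setminus\{e\}$ by conjugation. So $c$ divides $|N|-1$.

If $s\equiv1\pmod3$, then the prime power $|N|$ is $3$ or divides $s+1$, so $|N|\leq s+1\leq c$, a contradiction. Otherwise $s^2+s+1\leq3s+2$, so $s=2$. But then $|N|$ is $3$ or $9$, while $7$ divides $|N|-1$.
\end{proof}

\section{Generalized quadrangles}\label{sec:GQ}

In this section, we suppose that $G$ is transitive on the points and semiregular on the flags of a generalized quadrangle of order $(s,s)$, with $s\geq2$, and we work towards a contradiction. We have $|G|=mv$, where the order $m$ of a point stabilizer divides $s+1$.

Let $h$ be the odd part of $s^2+1$, so $h=s^2+1$ for even $s$ and $h=(s^2+1)/2$ for odd $s$. Let $\pi$ be the set of prime divisors of $h$. These primes are all $1$ modulo $4$. Moreover, $|G|_\pi=h$, and $|G|_{\pi'}$ divides $2(s+1)^2$. We write $\chi=\chi_{2s}$, so that $\alpha(g)=(s+1)^2+2s\chi(g)$. By Lemma \ref{exact}, if the order of $g\in G$ is divisible by a prime in $\pi$, then
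\begin{equation}\label{central}
\alpha(g)=s^2+1,\qquad\chi(g)=-1,\qquad|C_G(g)|\text{ divides }s^2+1.
\end{equation}
In particular, $|C_G(g)|_{\pi'}\leq2$.

\subsection{Normal subgroups}

Let $O$ be the largest normal $\pi'$-subgroup of $G$. For point-regular groups, the first step below is related to a result of Ghinelli \cite{Gh} on elementary abelian normal subgroups of odd order.

\begin{lem}\label{core}
We have $|O|\leq2$, and if $|O|=2$, then $m=1$.
\end{lem}

\begin{proof}
Throughout, $P$ denotes a Sylow $p$-subgroup of $G$, for an arbitrary $p\in\pi$.

Suppose that an odd prime $r$ divides $|O|$. The number of Sylow $r$-subgroups of $O$ is prime to $p$, so $P$ normalizes one of them, $R$ say. By \eqref{central}, $P$ is semiregular on $R\setminus\{e\}$. As $p$ is arbitrary, $h$ divides $|R|-1$. Also, $|R|$ divides $(s+1)^2$. If $s$ is odd, then $|R|\leq(s+1)^2/4<h$, which is impossible. If $s$ is even, then $|R|>s^2+1>(s+1)^2/2$, so $|R|=(s+1)^2$. Then $s^2+1$ divides $2s-1$, which is impossible too.

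Thus $O$ is a $2$-group. Suppose that it is nontrivial, so that $s$ is odd. Let $V$ be any normal $2$-subgroup of $G$, and take nonidentity elements $y\in P$ and $z\in Z(P)$. Both $C_V(y)$ and $C_V(z)$ have order at most $2$. The first is normalized, and hence centralized, by $z$, and the second by $P$. It follows that $C_V(y)=C_V(P)$. So $P$ is semiregular on $V\setminus C_V(P)$, and
\begin{equation}\label{twogroup}
|P|\text{ divides }|V|-|C_V(P)|,\quad\text{where }|C_V(P)|\leq2.
\end{equation}

Take $V=Z(O)$. Then $h$ divides $(|V|-1)(|V|/2-1)$, and $|V|$ divides $2(s+1)$ by Lemma \ref{count}(iii). If $2<|V|\leq s+1$, then this product is positive and less than $h$. If $|V|=2(s+1)$, then $h$ divides $s(2s+1)$, and hence $2s+1$, which is false for every odd $s\geq3$. So $V$ is generated by a central involution $\tau$ of $G$.

By transitivity, $\tau$ fixes no point, so $\alpha(\tau)\leq v$. But $\alpha(\tau)$ is nonzero by Benson's congruence, and it is divisible by $mv$ by Lemma \ref{count}(i). Hence $m=1$ and $|O|\leq2(s+1)$. Finally, $C_O(P)=\seq{\tau}$ for every $P$, so \eqref{twogroup} with $V=O$ shows that $h$ divides $|O|/2-1$. Since $|O|/2-1\leq s<h$, we obtain $|O|=2$.
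\end{proof}

\begin{lem}\label{GQinv}
Let $\tau\in G$ be an involution, and let $f$ be the total number of points and lines that it fixes. Then $f\equiv1\pmod s$, $f\geq s+1$, and $\chi(\tau)\geq0$.
\end{lem}

\begin{proof}
A flag $(x,\ell)$ is counted by $\alpha(\tau)$ if and only if $\tau$ fixes $x$ or $\ell$, and $\tau$ does not fix both. So $\alpha(\tau)=(s+1)f$, and $f\equiv1\pmod s$. Because $|G|$ is even, $s$ is odd and $v$ is even. Hence $f$ is even, so $f\geq s+1$ and $\alpha(\tau)\geq(s+1)^2$.
\end{proof}

\begin{lem}\label{pgroup}
For $p\in\pi$, the group $G$ has no nontrivial normal $p$-subgroup.
\end{lem}

\begin{proof}
Otherwise there is an abelian one, $N$ say. By \eqref{central} and Lemma \ref{count}(ii), $m(s+1)$ divides $|N|-1$. Write $s^2+1=j|N|$. Then $j\equiv2\pmod{s+1}$ and $j<s$, so $j=2$. Thus $s$ is odd and $|N|=h$. Because $h-1=(s+1)(s-1)/2$, the number $m$ divides $(s-1)/2$ as well as $s+1$, so $m\leq2$.

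The number of $g\in N\setminus\{e\}$ for which $x^g$ is collinear to $x$ does not depend on the point $x$. So it equals $(h-1)(s^2+1)/v=(s-1)/2$. These elements come in inverse pairs, and therefore $s\equiv1\pmod4$.

Suppose first that $m=2$. By \eqref{central}, $C_G(N)$ is the direct product of $N$ and a group of order at most $2$. The latter is normal in $G$, so $C_G(N)=N$ by Lemma \ref{core}. Let $\tau$ generate a point stabilizer. It fixes no lines, and $C_G(\tau)$ is transitive on its $f$ fixed points. So $f=|C_G(\tau)|/2$ is a proper divisor of $v$. By Lemma \ref{GQinv}, we can write $f=1+si$ and $v/f=1+si'$, with integers $i,i'\geq1$. Then
$$sii'+i+i'=s^2+s+1.$$
Hence $i+i'\geq s+1$ and $ii'\leq s$. As $ii'\geq i+i'-1$, it follows that $\{i,i'\}=\{1,s\}$. If $f=s^2+1$, then $C_G(\tau)$ contains the Sylow subgroup $N$, contrary to $C_G(N)=N$. If $f=s+1$, then $C_N(\tau)$ is trivial, so $\tau$ and all its conjugates invert $N$. These conjugates then lie in the coset $N\tau$, of size $h$. But there are $2v/(2f)=2h$ of them, a contradiction.

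Thus $m=1$, and $K=G/N$ has order $2(s+1)$, which is $4$ times an odd number. Let $\psi$ be the character of $K$ on the $N$-fixed vectors in the $2s$-eigenspace, so
$$\psi(Ng)=\frac1h\sum_{y\in Ng}\chi(y).$$
This character is integer-valued. It is contained in the regular character of $K$, and it does not contain the principal character. From $\alpha(e)=(s+1)v$ we find $\chi(e)=s(s+1)^2/2$, so $\psi$ has degree $(\chi(e)-h+1)/h=s+1$.

If the order of $Ng$ has an odd prime divisor $r$, then $r$ divides $s+1$. Lemma \ref{vanish} for the prime $r$ shows that $\chi$ vanishes on $Ng$, so $\psi(Ng)=0$. If $Ng$ has order $2$, then this coset contains an involution, and each of its elements is an involution or has order divisible by $p$. By \eqref{central} and Lemma \ref{GQinv}, $\psi(Ng)>-1$, so $\psi(Ng)\geq0$. Let $\sigma\geq0$ be the sum of the values of $\psi$ on the involutions of $K$.

Since all values of $\psi$ sum to zero, $K$ must have elements of order $4$. So its Sylow $2$-subgroups are cyclic, it has a normal $2$-complement, and it has a linear character $\lambda$ of order $4$. This character is $-1$ on involutions and purely imaginary on elements of order $4$. Now
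$$1\geq\seq{\psi,\lambda^2}=\seq{\psi,1+\lambda^2}=1+\frac{\sigma}{s+1},$$
so $\sigma=0$. But then the real part of the integer $\seq{\psi,\lambda}$ is $(s+1-\sigma)/|K|=\frac12$, which is the final contradiction.
\end{proof}

\subsection{Almost simple groups}

The next lemma is purely group theoretic. For the orders, outer automorphisms, and standard subgroups of the finite simple groups, we refer to \cite{Atlas,GLS,Wil}. A sign $+$ or $-$ indicates the untwisted or twisted type. In particular, $L_n^+(q)=PSL(n,q)$ and $L_n^-(q)=PSU(n,q)$.

\begin{lem}\label{simple}
Let $s\geq3$ be odd, and let $\pi$ be the set of prime divisors of $h=(s^2+1)/2$. There is no almost simple group $H$ such that $|H|_\pi=h$, $|H|_{\pi'}$ divides $2(s+1)^2$, and $|C_H(y)|_{\pi'}\leq2$ for every nonidentity $\pi$-element $y$.
\end{lem}

\begin{proof}
Suppose that $H$ is such a group, with socle $T$. Recall that the primes in $\pi$ are $1$ modulo $4$. We repeatedly use the following form of the last hypothesis.
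\begin{itemize}
\item[$(*)$] If subgroups $A$ and $B$ of $H$ commute elementwise and $|B|_{\pi'}\geq3$, then $A$ is a $\pi'$-group.
\end{itemize}

We first claim that $H/T$ is a $\pi'$-group. Suppose that $p\in\pi$ divides its order. As $p\geq5$, the group $T$ is of Lie type. The order of its group of outer diagonal automorphisms can be divisible by $p$ only if $T=L_n^\epsilon(q)$, with $n\geq5$ and $p\mid q-\epsilon$. This is excluded by $(*)$, applied to $SL_2(q)$ and $SL^\epsilon_{n-2}(q)$. By Sylow's theorem in $\mathrm{Out}(T)$, the group $H$ then contains a conjugate of a field automorphism of order $p$. This centralizes a subfield subgroup, whose order is divisible by $3$ or $4$, contrary to $(*)$.

So $|T|_\pi=h$. Since $2(s+1)^2\leq\frac{32}5h$, we obtain
\begin{equation}\label{ratio}
|T|_{\pi'}<\tfrac{13}2|T|_\pi.
\end{equation}
We now go through the simple groups.

\smallskip
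\emph{Alternating and sporadic groups.} Let $T=Alt(n)$, with $n\geq7$ (smaller $n$ are covered by $L_2(q)$ below). By $(*)$, each $p\in\pi$ satisfies $n-2\leq p\leq n$. So $|T|_\pi\leq n$, which contradicts \eqref{ratio}. For the sporadic groups, the Tits group, $L_3(2)$, $L_3(3)$, $L_3(4)$, and $L_3^-(5)$, the orders in \cite{Atlas} show that \eqref{ratio} fails even if $\pi$ is replaced by the set of all primes that are $1$ modulo $4$.

\smallskip
\emph{Groups of Lie type in general.} Let $T$ be defined over $GF(q)$, and suppose that it is not $L_2(q)$, $L_3^\pm(q)$, a Suzuki group, or a Ree group. Let $\rho$ be the rank and $\nu$ the number of positive roots of the corresponding algebraic group. The simply connected version $\hat T$ of $T$ has order $q^\nu w$, where $w$ is prime to $q$ and $w<q^{\nu+\rho}$. It contains a long root subgroup $SL_2(q)$ that commutes with a subsystem subgroup $X$, of the following type.
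$$\begin{array}{c|cccccccccc}
T&A_\rho^\pm&B_\rho&C_\rho&D_\rho^\pm&{}^3D_4&G_2&F_4&E_6^\pm&E_7&E_8\\ \hline
X&A_{\rho-2}^\pm&A_1B_{\rho-2}&C_{\rho-1}&A_1D_{\rho-2}^\pm&A_1(q^3)&A_1&C_3&A_5^\pm&D_6&E_7
\end{array}$$
The images in $T$ of both subgroups have order divisible by $6$. So by $(*)$, $|SL_2(q)||X|$ is a $\pi'$-number, and in particular the characteristic is not in $\pi$. Let $D$ be the part of $|SL_2(q)||X|$ that is prime to $q$. It divides $w$, since it comes from the order formula of a semisimple subgroup. That subgroup has rank $\rho$, except in type $A^\pm_\rho$, where it has rank $\rho-1$ and $\rho\geq3$. Its order formula gives $D\geq(q^2-1)^\rho$ and $D\geq(q^2-1)^{\rho-1}$, respectively. In both cases $D\geq q^\rho$, so $|T|_\pi\leq w/D<q^\nu$. On the other hand, $|T|$ is divisible by $8$ if $q$ is odd and by $9$ if $q$ is even. So $|T|_{\pi'}\geq8q^\nu$, which contradicts \eqref{ratio}.

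\smallskip
\emph{Suzuki and Ree groups.} The group $Sz(q)$, with $q\geq8$, has order $q^2(q-1)(q^2+1)$. It has a cyclic subgroup of order $q-1$, and $q-1$ has a prime divisor that is $3$ modulo $4$. By $(*)$, $q-1$ is a $\pi'$-number, so $|T|_{\pi'}/|T|_\pi\geq q^2(q-1)/(q^2+1)\geq448/65>13/2$.

The group ${}^2G_2(q)$, with $q\geq27$, has order $q^3(q^3+1)(q-1)$ and contains $\mathbb{Z}_2^2\times\mathbb{Z}_{(q+1)/4}$. So $|T|_{\pi'}\geq q^3(q+1)$ and $|T|_\pi<q^3$.

The group ${}^2F_4(q)$, with $q\geq8$, has order $q^{12}w$ with $w<q^{14}$, and contains $Sz(q)\times Sz(q)$. So $|T|_{\pi'}\geq q^{12}$ and $|T|_\pi\leq w/(q^2+1)^2<q^{10}$. Thus \eqref{ratio} fails for all three families.

\smallskip
\emph{The remaining groups $L_3^\epsilon(q)$.} Let $\delta=\gcd(3,q-\epsilon)$, so that
$$|T|=q^3(q-\epsilon)^2(q+\epsilon)(q^2+\epsilon q+1)/\delta.$$
There is a cyclic subgroup of order $(q-\epsilon)/\delta$ that commutes with $SL_2(q)$. By $(*)$, $q-\epsilon$ is a $\pi'$-number. If the characteristic is in $\pi$, then $(*)$ also gives $(q-\epsilon)/\delta\leq2$. This leaves only $L_3^-(5)$, which was excluded above. Hence
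$$\frac{|T|_{\pi'}}{|T|_\pi}\geq\frac{q^3(q-\epsilon)^2}{(q+\epsilon)(q^2+\epsilon q+1)}.$$
The right-hand side exceeds $10$ for $\epsilon=-1$, $q\geq3$ and for $\epsilon=1$, $q\geq5$, contrary to \eqref{ratio}.

\smallskip
\emph{The groups $L_2(q)$.} Since $3$ divides $|T|$, it divides $s+1$. So $s\geq5$, $h\geq13$, and $|T|\leq2(s+1)^2h<6h^2$. Let $\delta=\gcd(2,q-1)$. The group $T$ has abelian subgroups of the pairwise coprime orders $q$, $(q-1)/\delta$, and $(q+1)/\delta$. By $(*)$, each of these orders is either prime to $h$, or is not divisible by $4$ and contributes its whole odd part to $h$. The one that is divisible by $3$ does not contribute.

Suppose that only one contributes, as must be the case for even $q$. For even $q$ we have $h\leq q+1$, and $|T|<6h^2$ gives $q<8$. For odd $q$ we have $h\leq q$, and it gives $q\leq11$. Both contradict $h\geq13$.

So $q$ is odd and exactly two contribute. Let $q\equiv\eta\pmod4$, with $\eta=\pm1$. Then $s^2+1=2h$ is one of $(q^2-1)/4$, $q(q+\eta)$, and $q(q-\eta)/2$. Accordingly,
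$$q^2-4s^2=5,\qquad(2q+\eta)^2-4s^2=5,\qquad\text{or}\qquad(2q-\eta)^2-8s^2=9.$$
The first two equations force $s=1$. The third is impossible modulo $3$, because $3\nmid s$.
\end{proof}

We are now ready to finish the case of quadrangles. For point-regular groups and even $s$, the following is Feng's theorem \cite[Thm.~1.2]{Feng}, which we do not use.

\begin{thm}\label{GQ}
Let $s\geq2$. No group of automorphisms of a generalized quadrangle of order $(s,s)$ is transitive on points and semiregular on flags.
\end{thm}

\begin{proof}
Let $G$ be as above, and let $H=G/O$. By Lemma \ref{core}, $O$ is central of order at most $2$. So the centralizer of a $\pi$-element of $H$ is the image of the centralizer of a $\pi$-element of $G$. By \eqref{central}, $|C_H(y)|_{\pi'}\leq2$ for every nonidentity $\pi$-element $y$ of $H$.

A minimal normal subgroup of $H$ is not a $\pi'$-group, by the choice of $O$. Neither is it a $p$-group with $p\in\pi$, for its preimage would be $O\times N$, with $N$ a normal $p$-subgroup of $G$, contrary to Lemma \ref{pgroup}. So the socle of $H$ is a direct product of nonabelian simple groups, each of order divisible by a prime in $\pi$. The order of a nonabelian simple group is divisible by $4$. Hence $s$ is odd, and the bound on centralizers shows that there is only one factor. Thus $H$ is almost simple, which contradicts Lemma \ref{simple}.
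\end{proof}

\section{Distance-regular graphs from generalized polygons}\label{sec:graphs}

We can now settle all six families of Table \ref{table}.

\begin{thm}\label{main}
Let $\G$ be the incidence graph of a generalized quadrangle or hexagon of order $(s,s)$, with $s\geq2$. Then none of the following is a Cayley graph:
\begin{itemize}
\item the graph $\G$,
\item the halved graphs of $\G$,
\item the line graph of $\G$.
\end{itemize}
\end{thm}

\begin{proof}
In each case, we show that a regular group $G$ of automorphisms of the graph yields a group that is forbidden by Theorem \ref{GH} or \ref{GQ}.

If $G$ is regular on the vertices of $\G$, then its subgroup that preserves the point set is regular on points, and therefore semiregular on flags.

A halved graph is the point graph of the polygon or of its dual. Its maximal cliques are the lines, so $G$ is a point-regular group of automorphisms of that polygon.

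Finally, by Whitney's theorem, the automorphisms of the line graph are induced by those of $\G$. So in the last case, $G$ acts regularly on the edges of $\G$. Let $G_0$ be its subgroup that preserves the point set. Clearly, $G_0$ is semiregular on flags. If $G_0=G$, then it is transitive on flags, and hence on points. Otherwise $G$ is transitive on the vertices of $\G$, and again $G_0$ is transitive on points.
\end{proof}

The condition $s\geq2$ is needed, since for $s=1$ all these graphs are cycles. The theorem includes the putative incidence graph of a hexagon of order $(6,6)$, with valency $7$, which is the first one not covered in \cite{DJ}. It also shows that a Cayley graph with valency at least $3$ and girth $8$ or $12$ never attains the Moore bound, because graphs that attain it are such incidence graphs.

The number of points of a hexagon of order $(s,t)$ is a multiple of $s+1$. So Proposition \ref{involution} has the following further consequence.

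\begin{cor}
The point graph of a generalized hexagon of order $(s,t)$, with $s,t\geq2$ and $s$ odd, is not a Cayley graph.
\end{cor}

We have not settled point graphs of hexagons with $s$ even and $t\neq s$. Nor do our results decide whether the list of intersection arrays with valency $5$ in \cite{DJ} is complete.

\section{Distance-regular graphs with least eigenvalue $-2$}

By \cite[Thms.~3.12.4 and 4.2.16]{BCN} (see \cite[Thm.~2.1]{ADJ}), a distance-regular graph with least eigenvalue $-2$, valency at least $3$, and diameter at least $3$ is one of the following:
\begin{itemize}
\item the line graph of a Moore graph with diameter $2$ and valency $3$, $7$, or $57$,
\item the line graph of the incidence graph of a projective plane, or of a generalized quadrangle or hexagon of order $(s,s)$.
\end{itemize}
The line graphs of these Moore graphs are not Cayley graphs \cite[Props.~5.1--5.3]{ADJ}. For planes of odd order, \cite[Thm.~5.8]{ADJ} leaves open the possibility of a regular group that contains correlations, and order $3$ was excluded by computer in \cite{DJ}. Two classical results of Baer remove this possibility.

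\begin{prop}\label{plane}
If a group $G$ of automorphisms of the incidence graph of a projective plane of order $q\geq2$ is regular on edges, then $q$ is even and $G$ consists of collineations.
\end{prop}

\begin{proof}
An involutory collineation is a perspectivity or fixes a Baer subplane pointwise \cite{Baer2}, so it fixes an edge. A polarity $\tau$ has an absolute point $x$ \cite{Baer1}, so it fixes the edge $\{x,x^\tau\}$. Thus $G$ has no involutions, and $|G|=(q+1)(q^2+q+1)$ is odd. Hence $q$ is even, and $G$ has no subgroup of index $2$.
\end{proof}

A Desarguesian plane has a flag-regular collineation group precisely when its order is $2$ or $8$ \cite{HM}. A non-Desarguesian plane with a flag-transitive collineation group has order at least $2\times10^{11}$ \cite{TZ}; see \cite[\S5.2]{ADJ} for both facts. The line graph for a plane of order $q$ has valency $2q$. Together with Theorem \ref{main} and Proposition \ref{plane}, this gives our last result.

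\begin{thm}
Let $\G$ be a distance-regular Cayley graph with least eigenvalue $-2$ and diameter at least $3$. Then $\G$ is isomorphic to one of the following graphs:
\begin{itemize}
\item an even cycle,
\item the line graph of the Heawood graph, with valency $4$,
\item the line graph of the incidence graph of $PG(2,8)$, with valency $16$,
\item the line graph of the incidence graph of a non-Desarguesian projective plane of even order with a flag-regular collineation group, with valency at least $4\times10^{11}$.
\end{itemize}
In particular, if $\G$ has diameter at least $4$, then it is a cycle.
\end{thm}

\end{document}
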